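\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\DD}{\mathbf D}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the Transcendence of Harmonic Periods\\ of Arithmetic Hyperbolic Manifolds}
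\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{2020 Mathematics Subject Classification. Primary: 11F75; Secondary: 11F27, 11F67, 11J81, 58A14.}}}

\begin{abstract}
Hodge theory puts an inner product on the rational cohomology of a closed hyperbolic manifold. We show that every closed arithmetic hyperbolic $m$-manifold of simplest type has a finite cover on which this inner product is transcendental in degree $\lfloor m/2\rfloor$, even after rescaling. For even $m$ this covers all closed arithmetic hyperbolic manifolds, and shows that Matsushima's decomposition is not defined over $\Qb$. For odd $m$ the values of the inner product on finite covers span an infinite-dimensional $\Qb$-vector space, which contains the length of every closed geodesic with trivial holonomy. The proof uses theta lifts of endoscopic Siegel modular forms to reduce to the theorems of Baker and W\"ustholz.
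\end{abstract}

\tableofcontents

\section*{Introduction}

In 1937 Schneider \cite{schneider} proved that the period ratio of an elliptic curve over $\Qb$ is transcendental unless the curve has complex multiplication. W\"ustholz's analytic subgroup theorem extends this to abelian varieties \cite{wuestholz,shigawolfart}. Shimura curves have models over number fields, so these results apply to closed arithmetic hyperbolic surfaces.

The period matrix of a surface has a Riemannian counterpart in every dimension. Let $Y$ be a closed Riemannian manifold. The $L^2$-inner product $\langle\cdot,\cdot\rangle$ of harmonic representatives is an inner product on $H^j(Y,\CC)$, and we set
$$
P^j(Y)\;:=\;\sum_{a,b\in H^j(Y,\QQ)}\Qb\cdot\langle a,b\rangle\;\subseteq\;\CC.
$$
We call the elements of $P^j(Y)$ \emph{harmonic periods}. For an oriented surface, $P^1(Y)\subseteq\Qb$ holds if and only if the normalized period matrix is algebraic.

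For arithmetic manifolds these inner products define the regulators in the theory of torsion homology \cite{bsv}, and they are the subject of the period conjectures of Prasanna and Venkatesh \cite{venkatesh,pv}. Little is known about them as numbers. A hyperbolic manifold of dimension $m\geq3$ is not an algebraic variety, and transcendence theory does not apply to it directly.

In this paper we answer the basic question whether Schneider's phenomenon persists for $m\geq 3$. Recall that an arithmetic hyperbolic manifold is \emph{of simplest type} if it comes from a quadratic form over a totally real field $F$. In even dimension every arithmetic hyperbolic manifold is of this type. Our first main result is

\begin{introtheorem}\label{thm:A}
Let $Y$ be a closed arithmetic hyperbolic manifold of simplest type and of dimension $m\geq2$, and put $n=\lfloor m/2\rfloor$. Then $Y$ has a finite cover $Y'$ with
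$$
\dim_{\Qb}P^n(Y')\;\geq\;2.
$$
In other words, no non-zero multiple of the Gram matrix of $H^n(Y',\QQ)$ is algebraic. If $m$ is odd, $\dim_{\Qb}P^n(Y')$ is unbounded as $Y'$ runs through the finite covers of $Y$.
\end{introtheorem}

For odd $m$ we can name the periods that we find. Let $V$ be the quadratic space defining $Y$, and $v_0$ the real place of $F$ at which it is indefinite. Call a quadratic field extension $E/F$ a \emph{Salem extension} if $v_0$ is the only real place of $F$ that splits in $E$. The units of $E$ of norm $1$ over $F$ then form a group of rank one. We fix such a unit $\varepsilon_E$ with $\varepsilon_E>1$ at a place above $v_0$.

\begin{introtheorem}\label{thm:B}
Let $m=2n+1\geq 3$ and let $E/F$ be a Salem extension. If $m=3$, assume that $E$ is split at no finite place at which $V$ is anisotropic. Then
$$
\log\varepsilon_E\;\in\;P^n(Y')
$$
for some finite cover $Y'$ of $Y$.
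\end{introtheorem}

In geometric terms we obtain

\begin{introcorollary}\label{cor:C}
Let $Y$ be as in Theorem \ref{thm:A}.
\begin{itemize}
\item[(a)] If $m\equiv0\pmod4$, then on some oriented finite cover $Y'$ the space of self-dual classes in $H^n(Y',\RR)$ is not defined over $\Qb$.
\item[(b)] If $m\equiv2\pmod4$, then on some oriented finite cover $Y'$ the torus $H^n(Y',\RR)/H^n(Y',\ZZ)$, with the Hodge star as complex structure, is not of CM type.
\item[(c)] If $m$ is odd, the length of every closed geodesic of $Y$ with trivial holonomy lies in $P^n(Y')$ for some finite cover $Y'$.
\end{itemize}
\end{introcorollary}

For even $m$ the eigenspaces of the Hodge star in degree $n$ are the contributions of the two discrete series to Matsushima's formula. So (a) and (b) say that this decomposition is transcendental with respect to the Betti rational structure.

The proof has two steps. First, we lift a Hilbert--Siegel cusp form both to the hyperbolic manifold and to a definite orthogonal group. Comparing the two lifts eliminates its Petersson norm and exhibits a quotient of two $L$-values as a harmonic period (Theorem \ref{thm:global}). Such quotients are in general far beyond transcendence theory. The second step is to choose the cusp form so that all inaccessible factors cancel. For odd $m$ we use a parameter built from Hecke characters of CM fields. The CM periods cancel and a single regulator survives. For even $m$ we compare two parameters which differ only in a summand of weight two. What survives is a period ratio of a Shimura curve.

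The first step combines well known tools: the theta lift of Kudla and Millson \cite{km} and Rallis' inner product formula, which Li \cite{li} applied to the cohomology of arithmetic quotients. For $m=2$ it is a form of the period relations of Shimura and Waldspurger, and Theorem \ref{thm:A} is then essentially known. For $m=3$, harmonic norms are related to adjoint $L$-values in \cite{bsv}. For odd $m$, the appearance of a unit in Theorem \ref{thm:B} is in line with the conjecture of \cite{pv}. We are not aware of an earlier transcendence theorem for harmonic periods with $m\geq3$.

Our results have definite limits. We treat only the degree $\lfloor m/2\rfloor$ (and by duality $\lceil m/2\rceil$), which for $m=3$ means both non-trivial degrees. We say nothing about $P^0(Y)=\Qb\cdot\vol(Y)$, about manifolds with cusps, or about odd-dimensional manifolds not of simplest type. For even $m$ we do not prove that the dimension is unbounded. Finally, we use Arthur's classification \cite{arthur}, whose remaining hypotheses are established in the preprints \cite{agikms,hd}.

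\section{Notation and setup}

We regard $\Qb$ as a subfield of $\CC$. For $x,y\in\CC^\times$ we write $x\sim y$ if $x/y\in\Qb$. Throughout, $F$ is a totally real field of degree $d$ with ring of adeles $\A$, and
$$
m\geq2,\qquad n=\lfloor m/2\rfloor,\qquad k=\frac{m+1}{2},\qquad s_0=k-n\in\{\tfrac12,1\}.
$$
All $L$-functions are normalized with center $\frac12$ and are taken without $\Gamma$-factors. We write $\eta_E$ for the character of a quadratic extension $E/F$. By weak approximation, a quadratic Hecke character may be prescribed at finitely many places.

\subsection{Hyperbolic manifolds}

Let $V$ be an anisotropic quadratic space over $F$ of dimension $m+1$. We assume that it has signature $(m,1)$ at a real place $v_0$ and is positive definite at the other real places. Let $Y$ be a closed hyperbolic manifold in the commensurability class defined by $V$.

A quadratic space $U$ of dimension $m+1$ has a discriminant character $\chi_U$. At a real place $v$ where $U$ has $q$ negative squares, $\chi_{U,v}(-1)=(-1)^{m-n+q}$. We call a quadratic Hecke character $\chi'$ \emph{definite} if $\chi'_v(-1)=(-1)^{m-n}$ at all real places.

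Let $\DD=\{z\in V_{v_0}\mid(z,z)=-1\}$, a union of two copies of hyperbolic $m$-space. For a neat compact open subgroup $K\subseteq\Oo(V)(\A_f)$ set
$$
X_K\;=\;\Oo(V)(F)\backslash\big(\DD\times\Oo(V)(\A_f)/K\big).
$$
This is a finite union of closed orientable hyperbolic manifolds commensurable with $Y$.

Pullback to a finite cover multiplies inner products by the degree. Hence
$$
\cP\;:=\;\bigcup_{Y'\to Y\ \text{finite}}P^n(Y')
$$
is a $\Qb$-vector space, and each of its finite-dimensional subspaces lies in a single $P^n(Y')$. Summing over the components of $X_K$, we get
\begin{equation}\label{eq:inP}
\|a\|^2\in\cP\qquad\text{for all }a\in H^n(X_K,\Qb).
\end{equation}

For a quadratic character $\chi$ put
$$
b(\chi)=\prod_{j=1}^n\zeta_F(2j)\quad(m\text{ even}),\qquad
b(\chi)=L(n+1,\chi)\prod_{j=1}^n\zeta_F(2j)\quad(m\text{ odd}).
$$
Then, for any definite $\chi'$,
\begin{equation}\label{eq:volume}
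\vol(X_K)\;\sim\;\pi^{m-n}\,b(\chi_V)/b(\chi').
\end{equation}
For even $m$ this is the Gauss--Bonnet theorem. For odd $m$, Prasad's volume formula (cf.\ \cite{be}) gives $\vol(X_K)\sim\pi^{(n+1)(1-d)}L(n+1,\chi_V)$, and the Siegel--Klingen theorem gives $L(n+1,\chi')\sim\pi^{(n+1)d}$.

\subsection{Parameters and packets}\label{sec:packets}

Let $G$ denote $\Sp_{2n}$ if $m$ is odd, and its metaplectic double cover if $m$ is even. In the latter case all representations are genuine. We fix the standard character $\psi$ of $F\backslash\A$, so that $\psi_v(x)=e^{2\pi ix}$ at the real places. Haar measure on $\Sp_{2n}(\A)$ is a product of local measures which give $\Sp_{2n}(\mathcal O_v)$ volume $1$ and agree at all real places.

Let $D$ be the holomorphic discrete series representation of $G(\RR)$ with lowest weight $\det^k$. Its infinitesimal character is $(k-1,\dots,k-n)$.

By a \emph{parameter} we mean a formal sum $\phi$ of the following shape.
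\begin{itemize}
\item For $m$ even, $\phi=\tau_1\boxplus\dots\boxplus\tau_n$. Here $\tau_j$ is a cuspidal representation of $\PGL_2(\A)$ of parallel weight $2j$.
\item For $m$ odd, $\phi=\eta_0\boxplus\tau_1\boxplus\dots\boxplus\tau_n$. Here $\tau_j$ is automorphically induced from a Hecke character $\xi_j$ of a CM extension $E_j/F$. This character is trivial on $\A^\times$ and equal to $(z/\bar z)^j$ at each infinite place, and $\eta_0=\prod_j\eta_{E_j}$.
\end{itemize}
These are generic elliptic Arthur parameters for $G$. Their localizations $\phi_v$ are tempered, by \cite{blasiusR} in the first case. Their local $L$-factors at finite places take non-zero algebraic values at $s_0$, and so do those of their quadratic twists. We say that $\phi$ is \emph{discrete at} a finite place $v$ if the $\tau_{j,v}$ are pairwise non-isomorphic discrete series representations.

To $\phi_v$ (and $\psi_v$) is attached a packet of tempered representations of $G(F_v)$. At a real place it consists of the discrete series with the infinitesimal character of $D$, so it contains $D$. At almost all places it contains an unramified representation. The \emph{packet of $\phi$} consists of the restricted tensor products of members of the local packets.

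\begin{proposition}\label{prop:multiplicity}
Each member of the packet of $\phi$ occurs at most once in the discrete spectrum of $G$. Suppose that $\phi$ is discrete at $w$. Choose $\Pi_v$ in the local packet for each $v\neq w$, almost all unramified. Then there is a $\Pi_w$ in the packet at $w$ such that $\Pi=\otimes_v\Pi_v$ occurs in the discrete spectrum.
\end{proposition}

\begin{proof}
The local packet is indexed by the characters of the component group $S_{\phi_v}$. The multiplicity of $\Pi$ is $1$ if the product of the local characters restricts to a certain character $\epsilon_\phi$ of the global group $S_\phi$, and $0$ otherwise. This is \cite[Theorem 1.5.2]{arthur} for odd $m$. For even $m$ it is \cite[Theorem 1.4]{gi}, whose hypothesis on non-split orthogonal groups is proved in \cite{ishimoto}. By our assumption $S_\phi\to S_{\phi_w}$ is bijective, so the condition can be met by the choice of $\Pi_w$.
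\end{proof}

\subsection{Local theta lifts}

From now on all quadratic spaces have dimension $m+1$. Over a finite place there are two of them with a given character, distinguished by the Hasse invariant. We say that $\Pi_v$ \emph{lifts to} $U_v$ if its local theta lift to $\Oo(U_v)$ is non-zero. An unramified $\Pi_v$ lifts to an unramified $U_v$ at almost all places.

\begin{proposition}\label{prop:localtheta}
Let $\phi$ be a parameter and $\chi$ a quadratic Hecke character. In (a)--(c), let $v$ be a finite place.
\begin{itemize}
\item[(a)] Each member of the packet of $\phi_v$ lifts to at least one space with character $\chi_v$.
\item[(b)] If $\SO(U_v)$ is quasi-split, or if $\phi$ is discrete at $v$, then some member of the packet lifts to $U_v$.
\item[(c)] If $m$ is odd and $\phi_v$ does not contain $\chi_v$, then each member lifts to both spaces with character $\chi_v$.
\item[(d)] Let $m$ be even and let $\Pi$ be a member of the packet of $\phi$. At every place $v$, $\Pi_v$ lifts to exactly one space $U_v$ with character $\chi_v$. If $\Pi$ occurs in the discrete spectrum and $L(\frac12,\phi\otimes\chi)\neq0$, then the $U_v$ are the localizations of a quadratic space over $F$.
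\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from the conservation relation \cite{sz}, and (c) is contained in \cite[Theorem 4.1]{ag}.

For (b), consider the parameter $\phi_v\otimes\chi_{U_v}$ if $m$ is even, and $(\phi_v\otimes\chi_{U_v})\oplus1$ if $m$ is odd. Under either hypothesis it is relevant for $\SO(U_v)$, so its packet on $\Oo(U_v)$ contains some $\sigma$. One of $\sigma$ and $\sigma\otimes\det$ has a non-zero theta lift to $G(F_v)$, and this lift lies in the packet of $\phi_v$, by \cite{gs} and \cite[\S4]{ag}.

The first claim of (d) is the local Shimura correspondence \cite{ab,gs}. For the second, write $\chi=\chi_a$ with $a\in F^\times$. Relative to $\psi_a$, the parameter of $\Pi$ is $\phi\otimes\chi$ \cite[Remark 1.3]{gi}. The character attached to $\Pi_v$, evaluated at the central element of the component group, is the normalized Hasse invariant of $a^{-1}U_v$. By the multiplicity formula, the product of these signs is $\epsilon(\frac12,\phi\otimes\chi)=1$. The Hasse--Minkowski theorem concludes the proof.
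\end{proof}

\section{Holomorphic forms over $\Qb$}

We use a standard consequence of Schur's lemma, familiar from the theory of period relations (cf.\ \cite{clozel,januszewski}).

\begin{lemma}\label{lem:schur}
An isomorphism between two irreducible admissible representations with invariant $\Qb$-structures is a scalar multiple of one defined over $\Qb$. In particular, an invariant Hermitian form on such a representation is a scalar multiple of one that is algebraic on the $\Qb$-structure.
\end{lemma}

\begin{proof}
The space of intertwining operators is a line, and it is stable under $\Aut(\CC/\Qb)$. For the second claim, compare the complex conjugate representation with the contragredient.
\end{proof}

Let $\cM$ be the space of holomorphic Hilbert--Siegel modular forms of degree $n$, parallel scalar weight $k$ and arbitrary level. We view them as functions on $G(\A)$. The space $\cM$ is an admissible representation of $G(\A_f)$, and we let $\cM^0$ be the subspace of cusp forms. A form is \emph{algebraic} if all its translates under $G(\A_f)$ have algebraic Fourier coefficients. The algebraic forms are an invariant $\Qb$-structure on $\cM$, by \cite[\S\S9--10]{shimura}.

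\begin{proposition}\label{prop:petersson}
Let $\Pi$ be a member of the packet of a parameter $\phi$ which occurs in the discrete spectrum, and suppose that $\Pi_v=D$ at all real places. Then $\Pi$ is cuspidal, and $\Pi^{\rm hol}:=\Pi\cap\cM\cong\Pi_f$ is spanned by algebraic forms. If $0\neq f\in\Pi^{\rm hol}$ and $f'\in\cM$ are algebraic, then
$$
\langle f',f\rangle\;\in\;\Qb\cdot\langle f,f\rangle.
$$
\end{proposition}

\begin{proof}
Consider the parabolic subgroup whose Levi factor is $\GL_1\times\Sp_{2n-2}$. On $\cM$, the constant term along it is Siegel's $\Phi$-operator, and its kernel is $\cM^0$. This constant term is homogeneous of degree $k$ under the identity component of $\GL_1(F\otimes\RR)$, while the square root of the modulus character is $|\cdot|^n$. Hence $\cM/\cM^0$ embeds in a sum of representations induced from this parabolic, in which $\GL_1$ acts by $|\cdot|^{k-n}$ times a unitary character. Since $k>n$, no unramified local component of a subquotient of $\cM/\cM^0$ is tempered.

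Therefore $\Pi_f$ is not a subquotient of $\cM/\cM^0$. It follows that $\Pi$ is cuspidal and, by Proposition \ref{prop:multiplicity}, that $\Pi_f$ occurs exactly once as a subquotient of $\cM$.

Pairing with $\Pi^{\rm hol}$ defines an equivariant projector $p$ of $\cM$ onto $\Pi^{\rm hol}$. By multiplicity one, $p$ is the only equivariant projector with image isomorphic to $\Pi_f$. The isomorphism class of an irreducible subquotient of $\cM$ is fixed by $\Aut(\CC/\Qb)$, because $\cM$ is admissible and has a $\Qb$-structure. So $p$ is fixed by $\Aut(\CC/\Qb)$, and hence is defined over $\Qb$. Finally $\langle f',f\rangle=\langle pf',f\rangle$, and Lemma \ref{lem:schur} applies.
\end{proof}

\section{Harmonic norms of theta lifts}

In this section $U$ is either $V$ or a totally positive definite space $V'$. We write $\omega$ for the Weil representation of $G(\A)\times\Oo(U)(\A)$ on the Schwartz space $\cS(U(\A)^n)$, with the inner product given by the self-dual measures. At the finite places, $\omega$ preserves the $\Qb$-valued functions, which we call \emph{algebraic}.

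\subsection{The theta lifts}\label{sec:lifts}

At a real place where $U$ is definite, let $\varphi_v(x)=\exp(-\pi\sum_i(x_i,x_i))$. For $U=V$ we use at $v_0$ the Kudla--Millson form
\begin{equation}\label{eq:km}
\varphi_{v_0}(x,z)=2^{n/2}\exp\Big(-\pi\sum_{i=1}^n\big((x_i,x_i)+2(x_i,z)^2\big)\Big)\;d(x_1,z)\wedge\dots\wedge d(x_n,z).
\end{equation}
It is a Schwartz function of $x\in V_{v_0}^n$ with values in the closed $n$-forms on $\DD$.

Let $\varphi\in\cS(U(\A_f)^n)$ be algebraic and $K$-invariant. The theta series of $\varphi_\infty\otimes\varphi$ is denoted by $\theta_U(g,\varphi)$. For $U=V$ it is a closed $n$-form on $X_K$. For $U=V'$ it is a function on the finite set $\Oo(V')(F)\backslash\Oo(V')(\A_f)/K$.

By the main theorem of \cite{km}, for each $\gamma\in H_n(X_K,\QQ)$ the function $g\mapsto\int_\gamma\theta_V(g,\varphi)$ lies in $\cM$. Its Fourier coefficients are intersection numbers of $\gamma$ with totally geodesic cycles, weighted by values of translates of $\varphi$. So it is an algebraic form. Likewise, each value of $\theta_{V'}(g,\varphi)$ is a classical theta series in $g$, and is algebraic.

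Let $\Pi$ be as in Proposition \ref{prop:petersson}. Fix a non-zero algebraic $f\in\Pi^{\rm hol}$ which is a pure tensor $\otimes_vf_v$, and put
$$
\theta_U(f,\varphi)\;=\;\int_{\Sp_{2n}(F)\backslash\Sp_{2n}(\A)}\theta_U(g,\varphi)\,\overline{f(g)}\,dg.
$$

\begin{lemma}\label{lem:algebraic}
The form $\theta_V(f,\varphi)/\langle f,f\rangle$ is harmonic, and its class lies in $H^n(X_K,\Qb)$. The function $\theta_{V'}(f,\varphi)/\langle f,f\rangle$ has algebraic values.
\end{lemma}

\begin{proof}
Algebraicity follows from Proposition \ref{prop:petersson} and the preceding discussion. Under the correspondence of infinitesimal characters \cite{przebinda}, $(k-1,\dots,k-n)$ goes to the infinitesimal character of the trivial representation of $\Oo(m,1)$. So the Casimir operator kills $\theta_V(f,\varphi)$, which is harmonic by Kuga's lemma.
\end{proof}

For a Schwartz function $\varphi_v$ define the local zeta integral
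$$
Z_v(\varphi_v)\;=\;\int_{\Sp_{2n}(F_v)}\langle\omega(g)\varphi_v,\varphi_v\rangle\,
\frac{\overline{\langle\Pi_v(g)f_v,f_v\rangle}}{\langle f_v,f_v\rangle}\,dg.
$$
It converges absolutely, since $\Pi_v$ is tempered and $\dim U>2n$.

As $U$ is anisotropic, the Siegel--Weil formula \cite[Theorem 7.1]{gqt} and the doubling method give Rallis' inner product formula \cite[\S11]{gqt}. It states that, for a pure tensor $\Phi=\otimes_v\Phi_v\in\cS(U(\A)^n)$ and a large finite set of places $S$,
\begin{equation}\label{eq:rallis}
\int_{\Oo(U)(F)\backslash\Oo(U)(\A)}|\theta(f,\Phi)(h)|^2\,dh
\;=\;c\,\langle f,f\rangle\,\frac{L^S(s_0,\phi\otimes\chi_U)}{b^S(\chi_U)}\prod_{v\in S}Z_v(\Phi_v).
\end{equation}
Here $\theta(f,\Phi)$ is the scalar-valued theta lift, $dh$ has total mass $1$, and $c\in\QQ^\times$. The superscript $S$ removes the Euler factors in $S$.

\subsection{The archimedean zeta integrals}

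Let $\varphi_I$ be the components of \eqref{eq:km} at a base point of $\DD$, with respect to an orthonormal coframe. They are indexed by the $n$-element subsets $I\subseteq\{1,\dots,m\}$. Let $Z_+$ denote the zeta integral of the Gaussian at a real place where $U$ is definite.

\begin{lemma}\label{lem:arch}
We have $Z_+>0$, $Z_{v_0}(\varphi_I)>0$, and $\sum_IZ_{v_0}(\varphi_I)\sim\pi^{-n}Z_+$.
\end{lemma}

\begin{proof}
In a unitary representation of the metaplectic group, a holomorphic unit vector of scalar weight $\kappa$ has matrix coefficient $J(g)^{-\kappa}$. Here $J(g)$ is the determinant of the complex linear part of $g$, up to a complex conjugation fixed by the conventions. Harish-Chandra's formula for formal degrees gives, for $\kappa>n$,
\begin{equation}\label{eq:hua}
\int_{\Sp_{2n}(\RR)}|J(g)|^{-2\kappa}\,dg\;=\;C\prod_{1\leq i\leq j\leq n}(2\kappa-i-j)^{-1},
\end{equation}
with $C>0$ independent of $\kappa$.

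The Gaussian of a positive definite space is holomorphic of weight $k$, and its norm is algebraic. So $Z_+$ is positive and $Z_+\sim C$.

The base point splits $V_{v_0}$ into a positive space of dimension $m$ and a negative line. Accordingly
$$
\varphi_I\;=\;\pm2^{n/2}\det(x_I)\,\varphi^+\otimes\varphi^-,
$$
where $\varphi^\pm$ are the two Gaussians and $x_I$ is the $n\times n$ matrix of coordinates indexed by $I$. The polynomial $\det(x_I)$ is pluriharmonic, so $\det(x_I)\varphi^+$ is holomorphic of weight $\frac m2+1=k+\frac12$. The vector $\varphi^-$ is the complex conjugate of a holomorphic vector of weight $\frac12$. The integrand of $Z_{v_0}(\varphi_I)$ is therefore
$$
\|\varphi_I\|^2\,J^{-k-\frac12}\;\overline J^{\,-\frac12}\;\overline J^{\,-k}\;=\;\|\varphi_I\|^2\,|J|^{-2k-1}.
$$
The number $\|\varphi_I\|^2$ does not depend on $I$. It is a non-zero algebraic multiple of $\pi^{-n}$, because $\int_\RR t^2e^{-2\pi t^2}dt\sim\pi^{-1}$. Now apply \eqref{eq:hua} with $\kappa=k+\frac12$.
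\end{proof}

\subsection{The non-archimedean zeta integrals}

\begin{lemma}\label{lem:nonarch}
Let $v$ be finite and suppose that $\Pi_v$ lifts to $U_v$. Then there is an algebraic $\varphi_v$ with $Z_v(\varphi_v)\in\Qb^\times$.
\end{lemma}

\begin{proof}
The zeta integral extends to a form in two Schwartz functions and two vectors of $\Pi_v$, which is invariant under $G(F_v)\times G(F_v)$. This form is non-zero if $\Pi_v$ lifts to $U_v$; see \cite[Proposition 11.6]{gqt} and \cite{yamana}. As $\Pi_v$ is irreducible, it remains non-zero when both vectors are equal to $f_v$. By polarization, $Z_v(\varphi_v)\neq0$ for some algebraic $\varphi_v$.

For such a $\varphi_v$ the integrand has algebraic values, by Lemma \ref{lem:schur}. Now $Z_v(\varphi_v)$ is a value of the doubling zeta integral of the standard section attached to $\varphi_v$. That integral is obtained by inserting $\Delta(g)^s$ into the integrand, where $\Delta$ is a bounded function with values in $q_v^{\ZZ}$ and compact open level sets. It is thus a Laurent series in $q_v^{-s}$ with algebraic coefficients. It is also a rational function of $q_v^{-s}$ \cite{yamana,gan}, and hence a rational function over $\Qb$. Since the series converges absolutely at $s=0$, its value there is algebraic.
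\end{proof}

\subsection{The global period formula}

\begin{theorem}\label{thm:global}
Let $\Sigma$ be a finite set of finite places containing all those where $\SO(V)$ is not quasi-split, and let $w\in\Sigma$. Let $\phi$ be a parameter which is discrete at all places of $\Sigma$, and let $\chi'$ be a definite quadratic character. Assume that
\begin{itemize}
\item[(i)] $L(s_0,\phi\otimes\chi_V)$ and $L(s_0,\phi\otimes\chi')$ are finite and non-zero;
\item[(ii)] if $m$ is odd, $\phi_w$ contains neither $\chi_{V,w}$ nor $\chi'_w$.
\end{itemize}
Then there are $\Pi$ in the packet of $\phi$, $f\in\Pi^{\rm hol}$ and $\varphi$ such that the class $a$ of $\theta_V(f,\varphi)/\langle f,f\rangle$ lies in $H^n(X_K,\Qb)$ and satisfies
\begin{equation}\label{eq:global}
\|a\|^2\;\sim\;\pi^{m-2n}\,\frac{L(s_0,\phi\otimes\chi_V)}{L(s_0,\phi\otimes\chi')}.
\end{equation}
In particular, the right hand side lies in $\cP$.
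\end{theorem}

\begin{proof}
We first choose $\Pi$. At the real places take $\Pi_v=D$. By Lemma \ref{lem:arch}, it lifts both to $V_v$ and to the positive definite space. At each finite $v\neq w$ take a member of the packet which lifts to $V_v$, unramified for almost all $v$. This is possible by Proposition \ref{prop:localtheta}(b). Proposition \ref{prop:multiplicity} provides $\Pi_w$ such that $\Pi$ occurs in the discrete spectrum.

We claim that $\Pi_w$ lifts to $V_w$, and that there is a totally positive definite space $V'$ with character $\chi'$ to which all $\Pi_v$ lift.

Let $m$ be odd. By (ii) and Proposition \ref{prop:localtheta}(c), $\Pi_w$ lifts to all spaces with character $\chi_{V,w}$ or $\chi'_w$. At the finite places $v\neq w$ choose $V'_v$ by Proposition \ref{prop:localtheta}(a), almost always unramified. At the real places take it positive definite. Then choose $V'_w$ so that the Hasse invariants satisfy the product formula.

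Let $m$ be even. By (i) and Proposition \ref{prop:localtheta}(d) for $\chi_V$, there is a global space with character $\chi_V$ to which all $\Pi_v$ lift. It agrees with $V$ away from $w$, and hence also at $w$. The same result for $\chi'$ gives $V'$, which is positive definite by uniqueness at the real places. This proves the claim.

Now choose $f$ as in Section \ref{sec:lifts}, and choose $\varphi$ for $V$ and $\varphi'$ for $V'$ by Lemma \ref{lem:nonarch}. The squared norm of the form $\theta_V(f,\varphi)$ is $\vol(X_K)$ times the sum over $I$ of the integrals \eqref{eq:rallis} for the components $\varphi_I$. Thus Lemmas \ref{lem:algebraic} and \ref{lem:arch} give
$$
\|a\|^2\;\sim\;\vol(X_K)\,\pi^{-n}\,\frac{Z_+^d}{\langle f,f\rangle}\cdot\frac{L(s_0,\phi\otimes\chi_V)}{b(\chi_V)}.
$$
For $V'$, the left hand side of \eqref{eq:rallis} lies in $\Qb\cdot\langle f,f\rangle^2$ by Lemma \ref{lem:algebraic}. The right hand side is non-zero. Hence
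$$
1\;\sim\;\frac{Z_+^d}{\langle f,f\rangle}\cdot\frac{L(s_0,\phi\otimes\chi')}{b(\chi')}.
$$
Dividing the two relations and inserting \eqref{eq:volume} yields \eqref{eq:global}. The last assertion follows from \eqref{eq:inP}.
\end{proof}

\section{Odd dimensions}

In this section $m=2n+1$, so $s_0=1$.

\subsection{The choice of parameter}

Let $E$ be as in Theorem \ref{thm:B}. The character $\eta_E\chi_V$ has sign $(-1)^n$ at every real place. Choose a finite place $w$ which is inert in $E$. If $n=1$, we also require that $\eta_E\chi_V$ be non-trivial at $w$. This is possible by Chebotarev's theorem, because $\eta_E$ and $\eta_E\chi_V$ are then both non-trivial. Let $\Sigma$ consist of $w$ and the finite places where $\SO(V)$ is not quasi-split.

\begin{lemma}\label{lem:oddparameter}
There is a parameter $\phi$ which is discrete at all places of $\Sigma$ and has $\eta_0=\eta_E\chi_V$.
\end{lemma}

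\begin{proof}
We first find CM extensions $E_1,\dots,E_n$ which are non-split at all places of $\Sigma$ and satisfy $\prod_j\eta_{E_j}=\eta_E\chi_V$.

If $n=1$, define $E_1$ by $\eta_{E_1}=\eta_E\chi_V$. It is non-split at $w$. At the other places $v\in\Sigma$, the space $V_v$ is anisotropic of dimension $4$. So $\chi_{V,v}=1$, and $E_1$ is non-split at $v$ by the hypothesis on $E$.

If $n\geq2$, choose CM extensions $E_2,\dots,E_n$, non-split on $\Sigma$, such that $\eta_E\chi_V\prod_{j\geq2}\eta_{E_j}$ is non-trivial at each place of $\Sigma$. This is possible because each $F_v$ has at least three quadratic extensions. The resulting character is totally odd, and we let it define $E_1$.

The product of the groups $E_{j,v}^\times/F_v^\times$, over the real places and the places of $\Sigma$, is compact. It injects into $\A_{E_j}^\times/E_j^\times\A^\times$, so any of its characters extends to a Hecke character $\xi_j$. We prescribe $(z/\bar z)^j$ at the real places. At $v\in\Sigma$ we prescribe characters of order greater than $2$, in such a way that the induced representations have distinct conductors. These induced representations are irreducible and pairwise non-isomorphic.
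\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Take $\phi$ as in Lemma \ref{lem:oddparameter}, and a definite character $\chi'$ with $\chi'_w=\chi_{V,w}$. The only one-dimensional summand of $\phi_w$ is $\eta_{E,w}\chi_{V,w}$, which differs from $\chi_{V,w}$. So condition (ii) of Theorem \ref{thm:global} holds.

Write $N_j$ for the norm of $E_j/F$. We have
\begin{align*}
L(1,\phi\otimes\chi_V)&=L(1,\eta_E)\prod_{j=1}^nL\big(1,\xi_j\cdot(\chi_V\circ N_j)\big),\\
L(1,\phi\otimes\chi')&=L(1,\eta_0\chi')\prod_{j=1}^nL\big(1,\xi_j\cdot(\chi'\circ N_j)\big).
\end{align*}
The character $\eta_0\chi'$ is totally odd. Thus every factor is the value at $1$ of the $L$-function of a non-trivial unitary Hecke character, with no pole there, and it is non-zero. So (i) holds as well.

The point $s=1$ is critical for Hecke characters of $E_j$ of infinity type $(z/\bar z)^j$. Up to algebraic factors, a critical value of an algebraic Hecke character of a CM field depends only on the infinity type and the critical point \cite{katz,blasiusH}. Hence the $j$-th factors of the two products agree up to $\Qb^\times$. The class number formula gives
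$$
L(1,\eta_0\chi')\sim\pi^d,\qquad L(1,\eta_E)\sim\pi^{d-1}\log\varepsilon_E.
$$
The right hand side of \eqref{eq:global} is therefore a non-zero algebraic multiple of
$$
\pi\cdot\frac{\pi^{d-1}\log\varepsilon_E}{\pi^d}\;=\;\log\varepsilon_E.
$$
So $\log\varepsilon_E\in\cP$.\qed

\subsection{Proof of Theorem \ref{thm:A} for odd $m$}

By weak approximation, infinitely many Salem extensions satisfy the hypothesis of Theorem \ref{thm:B}. Their units $\varepsilon_E$ are multiplicatively independent. Indeed, given a relation in a finite compositum, take its norm to one of the fields $E$. For $E'\neq E$ the norm of $\varepsilon_{E'}$ is a power of $N_{E'/F}(\varepsilon_{E'})=1$. So the exponent of $\varepsilon_E$ in the relation is zero.

By Baker's theorem \cite{baker}, logarithms of algebraic numbers which are linearly independent over $\QQ$ are linearly independent over $\Qb$. Hence $\dim_{\Qb}\cP=\infty$.\qed

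\section{Even dimensions}

In this section $m=2n$, so $s_0=\frac12$. Fix a finite set $\Sigma$ of at least two finite places which contains those where $\SO(V)$ is not split.

\subsection{Auxiliary Hilbert modular forms}

\begin{lemma}\label{lem:hilbert}
There are a quadratic Hecke character $\delta$ and cuspidal representations $\tau_j$ of $\PGL_2(\A)$ of parallel weight $2j$, for $1\leq j\leq n$, with the following properties.
\begin{itemize}
\item[(a)] $\delta$ is odd at $v_0$, and trivial at the other real places and on $\Sigma$.
\item[(b)] For $v\in\Sigma$, $\tau_{1,v}$ is a twist of the Steinberg representation, and $\tau_{2,v},\dots,\tau_{n,v}$ are pairwise non-isomorphic and supercuspidal.
\item[(c)] $L(\frac12,\tau_j)\,L(\frac12,\tau_j\otimes\delta)\neq0$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with $j=1$. Fix a finite place $u\notin\Sigma$. By \cite{clozelL} there is a $\tau_1$ of parallel weight $2$ which is a twist of the Steinberg representation on $\Sigma\cup\{u\}$.

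For a quadratic character $\chi$, the root number of $\tau_1\otimes\chi$ is the product of the local signs $\epsilon(\frac12,\tau_{1,v}\otimes\chi_v)\chi_v(-1)$. The local sign is independent of $\chi_v$ where $\tau_{1,v}$ is unramified, and it takes both values at $v=u$. So the root number can be made $+1$, with $\chi$ prescribed at the real places and on $\Sigma$.

By Friedberg and Hoffstein \cite[Theorem B]{fh}, if one quadratic twist with given components at finitely many places has root number $+1$, then some such twist has non-zero central value. We apply this twice. First we replace $\tau_1$ by a twist with $L(\frac12,\tau_1)\neq0$. Then we find $\delta$ satisfying (a) with $L(\frac12,\tau_1\otimes\delta)\neq0$.

For $j\geq2$ we use Poincar\'e series, as in \cite{psp}. Let $E_\delta$ be the quadratic field of $\delta$. Let $B'$ be the quaternion algebra ramified exactly at $v_0$ and at one finite place inert in $E_\delta$. Then $E_\delta$ embeds in $B'$. Put $H=B'^\times/F^\times$ and $T=E_\delta^\times/F^\times$. We choose functions $\Psi_v$ on $H(F_v)$, each with non-zero integral over $T(F_v)$.
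\begin{itemize}
\item At $v_0$, take the matrix coefficient of the $T$-fixed vector in the representation of dimension $2j-1$.
\item At the other real places, take the matrix coefficient of a lowest weight vector in the discrete series of weight $2j$. It is integrable, since $2j\geq4$. For a suitable maximal compact subgroup, it equals $\cosh^{-2j}$ on the identity component of the split torus $T(F_v)$ and vanishes on the other component.
\item At $v\in\Sigma$, take the matrix coefficient of a vector $W$ in the Kirillov model of the desired supercuspidal representation, with $\int W\,d^\times t\neq0$. Its integral over the split torus is $|\int W\,d^\times t|^2$.
\item Elsewhere, take the characteristic function of a compact open subgroup $K_v$, maximal for almost all $v$.
\end{itemize}
Put $\Psi=\prod_v\Psi_v$. The series $P(h)=\sum_{\gamma\in H(F)}\Psi(\gamma h)$ converges absolutely and locally uniformly. It defines an automorphic form whose constituents have the prescribed components at the real places and on $\Sigma$. Single out one place $u'$ of the last kind. Unfolding gives
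$$
\frac{1}{\vol(T(F_{u'})\cap K_{u'})}\int_{T(F)\backslash T(\A)}P(t)\,dt
=\sum_{\substack{\gamma\in H(F)/T(F)\\ \gamma\in K_{u'}T(F_{u'})}}\int_{T(\A^{u'})}\Psi^{u'}(\gamma t)\,dt,
$$
where the superscript omits the place $u'$. As $K_{u'}$ shrinks, dominated convergence shows that the sum tends to its term for $\gamma=1$, which is non-zero.

So for small $K_{u'}$, some constituent of $P$ has a non-zero period over $T$. Let $\tau_j$ be its Jacquet--Langlands transfer. By Waldspurger's theorem \cite{waldspurger}, the non-vanishing of this period implies (c).
\end{proof}

We fix such data and put
$$
r_j\;=\;\frac{L(\frac12,\tau_j)}{L(\frac12,\tau_j\otimes\delta)}\;\in\;\CC^\times.
$$

\subsection{The summand of weight two}

We need the following consequence of W\"ustholz's theorem \cite{wuestholz,shigawolfart}. Let $A$ be a simple abelian variety over $\Qb$, and let $\omega_A\neq0$ be a differential of the first kind defined over $\Qb$. If the periods of $\omega_A$ span a one-dimensional $\Qb$-vector space, then $A$ has complex multiplication.

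\begin{proposition}\label{prop:weighttwo}
The number $r_1$ is transcendental.
\end{proposition}

\begin{proof}
Let $B$ be a quaternion algebra over $F$ which is split at $v_0$ and ramified exactly at the other real places and at one or two places of $\Sigma$, as parity demands. Let $V_1$ be its trace zero subspace. We scale the norm form so that $V_1$ has signature $(2,1)$ at $v_0$ and is positive definite at the other real places. Then $V_1$ is anisotropic, $\SO(V_1)=B^\times/F^\times$, and $\Oo(V_1)=\SO(V_1)\times\{\pm1\}$.

Apply Theorem \ref{thm:global} to $V_1$, with $\phi=\tau_1\otimes\chi_{V_1}$ and $\chi'=\chi_{V_1}\delta$. We obtain a theta lift with algebraic cohomology class and with squared norm $\sim r_1$.

For a suitable choice of $K$, the surface $X_K$ is a finite union of copies of a Shimura curve $C$ for $B^\times/F^\times$. These copies are permuted transitively by the center of $\Oo(V_1)(\A_f)$. At each finite place, $-1\in\Oo(V_1)$ acts on Schwartz functions like a multiple of a central element of $G$. So the center acts on our theta lift by a character, and the lift has the same norm on all copies. Restricting to $C$, we get
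$$
a\in H^1(C,\Qb),\qquad\|a\|^2\sim r_1.
$$

By the unramified theta correspondence, $a$ has the Hecke eigenvalues of $\tau_1$. Let $\mathcal H$ be the corresponding eigenspace in the direct limit of $H^1(C,\CC)$ over all levels. It is defined over $\Qb$. By Matsushima's formula and strong multiplicity one, it is the sum of two copies $\mathcal H^{1,0}$ and $\mathcal H^{0,1}$ of one irreducible representation of $\SO(V_1)(\A_f)$.

The map $z\mapsto-z$ on $\DD$ induces an antiholomorphic involution of $C$, which commutes with the Hecke action. Its eigenspaces $\mathcal H^\pm$ are therefore irreducible and defined over $\Qb$. The Hodge star interchanges them. Formula \eqref{eq:km} shows that $a\in\mathcal H^-$.

By Lemma \ref{lem:schur}, the isomorphism $*\colon\mathcal H^-\to\mathcal H^+$ is $\lambda$ times one defined over $\Qb$, for some $\lambda\in\CC^\times$. Since $\|a\|^2=\pm\int_C*a\wedge\bar a$ and the intersection pairing is rational, $\lambda\sim r_1$.

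Suppose that $r_1$ is algebraic. Then $*$ is defined over $\Qb$ on $\mathcal H^-$, and hence on $\mathcal H^+$ too, because $*^2=-1$. So its eigenspace $\mathcal H^{1,0}$ inherits a $\Qb$-structure from Betti cohomology. The canonical models of the curves $C$ give $\mathcal H^{1,0}$ a second invariant $\Qb$-structure. By Lemma \ref{lem:schur}, the two are proportional. Hence there is a non-zero differential in $\mathcal H^{1,0}$, defined over $\Qb$, whose periods span a one-dimensional $\Qb$-vector space.

This differential comes from the factor $A$ of the Jacobian cut out by the Galois conjugates of $\tau_1$. Restrict it to a simple abelian subvariety of $A_{\Qb}$ on which it is non-zero. By the result recalled above, this subvariety has complex multiplication. So it has potentially good reduction everywhere.

On the other hand, the $\ell$-adic Tate module of $A$ is, over $\overline{\QQ}_\ell$, a sum of the two-dimensional representations attached to the conjugates of $\tau_1$. At $v\in\Sigma$ all these conjugates are twists of the Steinberg representation. By Carayol's theorem \cite{carayol}, the monodromy operator at $v\nmid\ell$ is non-zero on each summand, and so has rank $\dim A$. Thus $A$ has potentially toric reduction at $v$, and so does every abelian subvariety. This is a contradiction.
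\end{proof}

\subsection{Proof of Theorem \ref{thm:A} for even $m$}

The character $\chi'=\chi_V\delta$ is definite. Consider the two parameters
$$
\phi=(\tau_1\boxplus\tau_2\boxplus\dots\boxplus\tau_n)\otimes\chi_V,\qquad
\tilde\phi=\big((\tau_1\otimes\delta)\boxplus\tau_2\boxplus\dots\boxplus\tau_n\big)\otimes\chi_V.
$$
By Lemma \ref{lem:hilbert}, both satisfy the hypotheses of Theorem \ref{thm:global}. Therefore $\cP$ contains the non-zero numbers
$$
r_1\,r_2\cdots r_n\qquad\text{and}\qquad r_1^{-1}\,r_2\cdots r_n.
$$
Their quotient $r_1^2$ is transcendental, by Proposition \ref{prop:weighttwo}. Hence $\dim_{\Qb}\cP\geq2$.\qed

\section{Geometric consequences}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $m$ be even, and let $Y'$ be an oriented cover with $\dim_{\Qb}P^n(Y')\geq2$. For rational classes $a$ and $b$ we have $\langle a,b\rangle=\int_{Y'}a\wedge*b$. So the Hodge star on $H^n(Y',\CC)$ is not defined over $\Qb$.

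If $4\mid m$, the anti-self-dual classes are the orthogonal complement of the self-dual ones under the cup product. If the self-dual space were defined over $\Qb$, then both eigenspaces of $*$ would be, and hence so would $*$. This proves (a).

If $m\equiv2\pmod4$ and the torus were of CM type, the eigenspaces of $*$ would be sums of eigenspaces of a commutative semisimple algebra of rational endomorphisms. They would again be defined over $\Qb$. This proves (b).

Let $m$ be odd, and consider a closed geodesic of length $\ell$ with trivial holonomy. A power of it is represented by an element $\gamma$ of an arithmetic subgroup of $\SO(V)(F)$. The eigenvalues of $\gamma$ at $v_0$ are $e^{\pm t\ell}$, for some integer $t\geq1$, together with $1$ of multiplicity $m-1$.

The orthogonal complement of the fixed space of $\gamma$ is a plane in $V$. It is anisotropic over $F$, and $v_0$ is the only real place at which it is isotropic. Its discriminant therefore defines a Salem extension $E$. This extension is non-split wherever $V$ is anisotropic, and $e^{t\ell}$ is a unit of $E$ of norm $1$. So $\ell\in\QQ\cdot\log\varepsilon_E$, and (c) follows from Theorem \ref{thm:B}.
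\end{proof}

\end{document}
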